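\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\setlist[enumerate]{label=(\alph*)}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{problem}[equation]{Problem}

\newcommand{\defi}[1]{\textit{#1}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fI}{\mathfrak{I}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bC}{\mathbf{C}}
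\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\sgn}{sgn}

\title{Symmetric ideals of infinite tensor powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a finitely generated algebra over any commutative ring, and let the infinite symmetric group $\fS$ permute the factors of $R=A^{\otimes \infty}$. We show that the $\fS$-primes of $R$ are parametrized by pairs consisting of a closed subscheme of $\Spec(A)$ and finitely many further points, all defined over some field. We also show that containments between $\fS$-primes are governed by flat limits. Nagpal and Snowden treated the case where $A$ is a polynomial ring in one variable. As an application, we give an algorithm that decomposes the $\fS$-radical of an $\fS$-ideal into $\fS$-primes. This solves a problem that they posed in the one-variable case.
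\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The infinite symmetric group $\fS$ acts on the polynomial ring $\bC[\xi_{i,j} \mid i \ge 1,\ 1 \le j \le d]$ through the first index. By a theorem of Cohen \cite{Co1,Co2}, rediscovered in \cite{AH,HS}, every $\fS$-stable ideal is generated by finitely many orbits. For $d=1$, Nagpal and Snowden \cite{NS2} determined the equivariant prime ideals and their containments, and this is the starting point of the module theory in \cite{NSY}. Here we determine the equivariant primes and their containments for every $d$, and more generally for the infinite tensor power of any finitely generated algebra.

\subsection{The main problem}

Fix a commutative ring $k$ and a finitely generated $k$-algebra $A$. Put
\[
X=\Spec(A), \qquad R=A^{\otimes \infty}=\varinjlim A^{\otimes m}.
\]
The group $\fS=\bigcup_m \fS_m$ permutes the tensor factors of $R$. We use the language of \cite{NS2}. An \defi{$\fS$-ideal} is an $\fS$-stable ideal. A proper $\fS$-ideal $\fp$ is \defi{$\fS$-prime} if, whenever it contains a product of two $\fS$-ideals, it contains one of them. The \defi{$\fS$-radical} $\rad_{\fS}(\fa)$ of an $\fS$-ideal $\fa$ is the sum of the $\fS$-ideals having a power inside $\fa$. The $\fS$-primes, with the Zariski topology, form the \defi{equivariant spectrum} $\Spec_{\fS}(R)$.

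When $k$ is noetherian, each $\fS$-ideal lies between its $\fS$-radical and a power of it, and the $\fS$-radical is a finite intersection of $\fS$-primes. The basic structural question about $\fS$-ideals is therefore the following.

\begin{problem} \label{problem}
Find all $\fS$-primes of $A^{\otimes \infty}$, and decide when one contains another.
\end{problem}

An $\fS$-prime can fail to be radical, as $\langle \xi_i^2 \rangle_{i \ge 1} \subset \bC[\xi_1,\xi_2,\ldots]$ does. So the problem cannot be settled by studying subsets of $X^{\infty}$.

\subsection{Review of earlier work}

For $X=\bA^1$, Nagpal and Snowden classified the radical $\fS$-primes in \cite{NS1} and solved Problem~\ref{problem} in \cite{NS2}. Apart from primes extended from $k$, they obtain ideals $\fP(\lambda,e;Z)$. Here $Z$ is an irreducible family of finite sets of points on the line, $\lambda$ gives each point a multiplicity (at least one of them infinite), and $e$ gives each point of infinite multiplicity a weight. Their proofs rely on discriminants, which force every non-zero $\fS$-ideal over a field to be supported on sequences with finitely many distinct terms. This fails on $\bA^2$. The extension to general $A$ is announced as a project in \cite[\S 1.8]{NS2}; we know of no account of it.

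For $X=\bA^d$, the structure theorems known to us concern reduced schemes. Kummer and Riener \cite{KR} describe the closures of $\fS$-orbits, and the $\fS$-stable ideals that are prime in the ordinary sense. The shift theorem of Draisma, Eggermont, and Farooq \cite[Theorem~3.1.1]{DEF} gives a reduced symmetric subscheme the form of a product, after shifting and localizing. Neither result separates $\fS$-primes with the same radical.

\subsection{The ideals $\fP(c)$} \label{ss:intro-P}

All fields below are $k$-algebras, and all maps between them are $k$-linear.

\begin{definition}
A \defi{configuration} over a field $K$ is a pair $c=(Y;x)$, where $Y$ is a non-empty closed subscheme of $X_K$ and $x=(x_1,\ldots,x_n)$ is a list of $n \ge 0$ points of $X(K)$. We call $Y$ the \defi{body} and the $x_j$ the \defi{marked points}. Marked points may repeat, and their order is disregarded. The configuration is \defi{normalized} if no marked point lies on $Y$.
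\end{definition}

The body may be reducible, non-reduced, and of any dimension. An \defi{$m$-cell} of $c$ is a product $Z_1 \times \cdots \times Z_m \subset X_K^m$ in which each $Z_i$ is either $Y$ or some $x_j$, and no index $j$ is used twice. We define $\fP(c) \subset R$ by declaring that $f \in A^{\otimes m}$ belongs to $\fP(c)$ when its restriction to every $m$-cell is zero. Geometrically, $\fP(c)$ is the ideal of the union of the $\fS$-translates of
\[
x_1 \times \cdots \times x_n \times Y \times Y \times \cdots .
\]
Deleting a marked point that lies on $Y$ does not change $\fP(c)$, and neither does extending $K$.

\begin{example} \label{ex:line}
Let $X=\bA^1$ and let $K$ be algebraically closed. If $Y=\bA^1_K$ then $\fP(c)$ is extended from $k$. Otherwise $Y$ is cut out by a polynomial $\prod_{\alpha} (\xi-t_{\alpha})^{e_{\alpha}}$ with distinct $t_{\alpha}$. For $c$ normalized, $\fP(c)$ is then the ideal $\fP(\lambda,e;Z)$ of \cite{NS2}. The point $t_{\alpha}$ has infinite multiplicity and weight $e_{\alpha}$, the marked points are the points of finite multiplicity, and $Z$ is the closure over $k$ of the tuple of all these points.
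\end{example}

\begin{example}
Let $k=K=\bC$ and $X=\bA^2$. Take $Y=V(\xi^2,\eta-t\xi)$ with $t \in \bC$, and no marked points. Then $\fP(c)$ is generated by the elements $\xi_i^2$ and $\eta_i-t\xi_i$. As $t$ varies we get a continuous family of $\fS$-primes, all with radical $\langle \xi_i,\eta_i \rangle_{i \ge 1}$.
\end{example}

\subsection{The classification theorem}

Our first main result says that this construction gives everything, with no redundancy beyond the obvious.

\begin{theorem} \label{mainthm}
The $\fS$-primes of $R$ are exactly the ideals $\fP(c)$. Normalized configurations $c$ over $K$ and $c'$ over $K'$ define the same ideal if and only if $K$ and $K'$ embed in a field $L$ over which $c_L=c'_L$.
\end{theorem}

One can view this as an algebraic counterpart of de Finetti's theorem: after extending the coefficient field and fixing finitely many coordinates, the remaining coordinates satisfy no joint relations.

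The idea of the proof is to modify a given $\fS$-prime in two ways, by extending the coefficient field and by turning tensor factors into coefficients. Cohen's theorem shows that this process eventually stops enlarging the ideal. At that stage, we show that the quotient ring is itself an infinite tensor power. We do not pass through the radical case, and we do not use the classifications in \cite{NS1,NS2}.

\subsection{The containment theorem} \label{ss:intro-contain}

For configurations over the same field, write $(Y';x') \le (Y;x)$ if $Y' \subset Y$ as schemes and every point outside $Y$ occurs in $x$ at least as often as in $x'$.

Let $c=(Y;x)$ be a configuration over $K$. Let $V$ be a valuation ring of $K$ containing the image of $k$, with residue field $\kappa$; we allow $V=K$. The \defi{limit} of $c$ is the pair $\lim_V c=(Y_0;x_0)$ over $\kappa$. Here $Y_0$ is the special fiber of the scheme-theoretic closure of $Y$ in $X_V$, and $x_0$ lists the reductions of those $x_j$ that lie in $X(V)$. If $Y_0$ is empty, no configuration is $\le \lim_V c$.

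\begin{theorem} \label{mainthm2}
Let $c$ and $c'$ be configurations over $K$ and $K'$. Then $\fP(c) \subset \fP(c')$ if and only if there are a valuation ring $V$ of $K$ as above, and embeddings of $\kappa$ and $K'$ in a field $L$, such that $c'_L \le (\lim_V c)_L$.
\end{theorem}

On the line, the hardest point in \cite{NS2} is that weights add when points collide. In Theorem~\ref{mainthm2} this becomes the statement that length is constant in a finite flat family; see \S \ref{ss:line}. We deduce the theorem from Theorem~\ref{mainthm} and an equivariant form of Chevalley's theorem on extending places.

\subsection{The equivariant spectrum}

For noetherian $k$, we translate both theorems into statements about projective schemes (Theorem~\ref{thm:spec}). An $\fS$-prime is specified by an irreducible closed subset of $\Hilb(\bP^d) \times (\bP^d)^n$, and containments are incidence conditions on that subset. Hilbert schemes cannot be avoided here. For instance, over a field, if $\dim X \ge 1$ then the minimal $\fS$-primes over the $\fS$-ideal generated by all alternating tensors $a_0 \wedge \cdots \wedge a_r$ correspond to the irreducible components of $\Hilb^r(X)$ (Proposition~\ref{prop:hilb}).

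\subsection{Computing radicals}

In \cite[\S 1.8]{NS2}, Nagpal and Snowden ask for an algorithm that writes the $\fS$-radical of a given $\fS$-ideal of $\bC[\xi_1,\xi_2,\ldots]$ as an intersection of $\fS$-primes. We give one for every $\bA^d$, over the usual computable fields. It rests on an explicit bound.

\begin{theorem} \label{mainthm3}
Let $A=k[\xi_1,\ldots,\xi_d]$ and let $E \subset A$ be the module of polynomials of degree $\le \delta$. Let $\fa$ be the $\fS$-ideal generated by a subset $F$ of $E^{\otimes m}$. Here $d,\delta,m \ge 1$.
\begin{enumerate}
\item Each minimal $\fS$-prime over $\fa$ has the form $\fP(Y;x_1,\ldots,x_n)$, where $Y$ is cut out by polynomials of degree $\le \delta$ and $n<m \big( \binom{d+\delta}{d}-1 \big)$.
\item Suppose $k$ is $\bQ$, a finite field, or an algebraic closure of one of these. There is an algorithm which, given a finite set $F$, returns configurations defining the minimal $\fS$-primes over $\fa$.
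\end{enumerate}
\end{theorem}

\subsection{Additional comments}

Several ingredients come from earlier work.
\begin{itemize}
\item The framework, including $\fS$-contraction and the construction of $\fS$-primes as maximal ideals, is that of \cite[\S 2]{NS2}.
\item Reduced configurations appear in \cite{KR}, as does the device of multiplying $n+1$ translates of a function. Turning tensor factors into coefficients is the shift operation used in \cite{DEF}.
\item The shortening of relations in \S \ref{ss:step3} is modeled on Martindale's argument for prime rings \cite{Ma}. His extended centroid also lies behind Lemmas~\ref{lem:amalg} and~\ref{lem:proportional}.
\item If $k$ is a field and $A=k \oplus E$ with $E^2=0$, our spectrum is the union of the Grassmannians of quotients of $E$. Sam and Snowden \cite[\S 3]{SS} found this space as the spectrum of the twisted commutative algebra $\Sym(E \otimes \bC^{\infty})$.
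\end{itemize}
One result of \cite{NS2} is extended only in a weaker form. That paper writes down generators of each $\fS$-prime up to $\fS$-radical, whereas we obtain such generators by an algorithm (Corollary~\ref{cor:gen}).

\subsection{Outline}

Three general lemmas on $\fS$-primes are proved in \S \ref{s:eqca}, and the ideals $\fP(c)$ are studied in \S \ref{s:ring}. Theorem~\ref{mainthm} is proved in \S \ref{s:class} and Theorem~\ref{mainthm2} in \S \ref{s:contain}. We discuss the spectrum in \S \ref{s:spec} and prove Theorem~\ref{mainthm3} in \S \ref{s:alg}.

\subsection{Notation and conventions}

Rings are commutative and unital. We write $[m]=\{1,\ldots,m\}$, and $\fS_{>m}$ for the subgroup of $\fS$ fixing $[m]$ pointwise. For a $k$-algebra $D$, a subscript $D$ denotes base change; thus $R_D=D \otimes_k R$, and $A_D^{\otimes m}$ is a tensor power over $D$. The coordinate ring of an affine scheme $Y$ is $\cO(Y)$.

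\section{Equivariant commutative algebra} \label{s:eqca}

This section collects the general tools: lying over, amalgamation, and the existence of valuations.

\subsection{Background}

An \defi{$\fS$-ring} is a ring with an action of $\fS$. It is an \defi{$\fS$-domain} if its zero ideal is $\fS$-prime. A proper $\fS$-ideal $\fp$ is $\fS$-prime if and only if, for all $f,g \notin \fp$, there is $\sigma \in \fS$ with $f \cdot \sigma g \notin \fp$. Hence, in an $\fS$-domain, a non-zero $\fS$-ideal has zero annihilator, and a non-zero invariant element is a non-zerodivisor.

For an $\fS$-ideal $\fa$ of $R$, the ideal $\rad_{\fS}(\fa)$ is the intersection of the $\fS$-primes containing $\fa$ \cite[\S 2.4]{NS2}. We also need the following theorem; see \cite{Co2,HS,NR}. Only the case of a field is used in the proofs of the main theorems.

\begin{theorem}[Cohen] \label{thm:cohen}
If $k$ is noetherian, then the $\fS$-ideals of $R$ satisfy the ascending chain condition.
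\end{theorem}

\subsection{Lying over}

Let $\phi \colon B \to C$ be a ring homomorphism between $\fS$-rings, not necessarily equivariant. Call $\phi$ \defi{tame} if, for each $f \in B$, the set $\phi(\fS f)$ meets only finitely many $\fS$-orbits. For an $\fS$-ideal $\fb$ of $C$, define an $\fS$-ideal of $B$ by
\[
\phi^{\sharp}(\fb)=\{f \in B \mid \phi(\sigma f) \in \fb \text{ for all } \sigma \in \fS\}.
\]
An equivariant map is tame, and in that case $\phi^{\sharp}$ is ordinary contraction.

\begin{lemma} \label{lem:lying}
Suppose $\phi$ is tame and $\fp=\phi^{\sharp}(\fb)$ is $\fS$-prime. Then there is an $\fS$-prime $\fq \supset \fb$ with $\phi^{\sharp}(\fq)=\fp$.
\end{lemma}

\begin{proof}
By tameness, $\phi^{\sharp}$ commutes with unions of chains. Zorn's lemma therefore gives an $\fS$-ideal $\fq \supset \fb$ that is maximal subject to $\phi^{\sharp}(\fq)=\fp$. It is proper because $\fp$ is. Suppose $\fb_1\fb_2 \subset \fq$, where the $\fS$-ideals $\fb_1$ and $\fb_2$ strictly contain $\fq$. Then both $\phi^{\sharp}(\fb_i)$ strictly contain $\fp$, while their product lies in $\phi^{\sharp}(\fb_1\fb_2) \subset \fp$. This is impossible, so $\fq$ is $\fS$-prime.
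\end{proof}

\subsection{Amalgamation}

The next lemma substitutes for the fact that two extensions of a field have a non-zero tensor product.

\begin{lemma} \label{lem:amalg}
Let $B$ be an $\fS$-domain that is an $\fS$-stable subring of $\fS$-rings $C_1$ and $C_2$. Suppose $C_1$ is spanned as a $B$-module by invariant elements. Then $B \to C_1 \otimes_B C_2$ is injective.
\end{lemma}

\begin{proof}
Let $b$ lie in the kernel. Then $b \otimes 1$ already vanishes in $M \otimes_B C_2$ for some submodule $M=Bt_1+\cdots+Bt_r$ of $C_1$, with the $t_i$ invariant and $t_1=1$. Renumber so that $t_1,\ldots,t_l$ is a maximal $B$-linearly independent subfamily containing $t_1$, and let $M'$ be the free module it spans.

For each $j$, the set $\fa_j=\{u \in B \mid ut_j \in M'\}$ is an $\fS$-ideal, and it is non-zero by maximality. So $\fa=\fa_1 \cdots \fa_r$ is non-zero, and $\fa M \subset M'$. For $u \in \fa$, let $\pi_u \colon M \to B$ be the $B$-linear map sending $z$ to the $t_1$-coordinate of $uz$. Applying $\pi_u \otimes 1$ to $b \otimes 1$ gives $ub=0$ in $C_2$, and so in $B$. Thus $\fa b=0$, which forces $b=0$.
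\end{proof}

\subsection{Valuations}

The classical proof of Chevalley's extension theorem (see \cite[Chapter~5]{AM}) adapts to $\fS$-primes, as long as the elements being adjoined are invariant.

\begin{lemma} \label{lem:chevalley}
Let $C$ be an $\fS$-ring, $K \subset C$ a subfield of invariant elements, and $B \subset C$ an $\fS$-stable subring. Let $\fq$ be an $\fS$-prime of $B$. Then there is a valuation ring $V$ of $K$, containing $B \cap K$, such that $\fq B[V] \cap B=\fq$.
\end{lemma}

\begin{proof}
By Zorn's lemma, there is a maximal ring $V$ with $B \cap K \subset V \subset K$ and $\fq B[V] \cap B=\fq$. Put $B'=B[V]$. By Lemma~\ref{lem:lying}, there is an $\fS$-prime $\fq'$ of $B'$ with $\fq' \cap B=\fq$.

Suppose that $z \in K^{\times}$ and that neither $z$ nor $z^{-1}$ lies in $V$. Since $V$ is maximal, the extensions of $\fq'$ to $B'[z]$ and to $B'[z^{-1}]$ both meet $B' \setminus \fq'$. So there are $f,g \in B' \setminus \fq'$ with
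\[
f=\sum_{i=0}^n p_i z^i, \qquad g=\sum_{j=0}^l q_j z^{-j}, \qquad p_i,q_j \in \fq'.
\]
Choose these with $n$ and $l$ minimal. Both are positive, and by symmetry we may assume $n \ge l$. Replacing $g$ by $g-q_0$, we may assume $q_0=0$. Applying an element of $\fS$ to the second equation, we may also assume $fg \notin \fq'$. But now
\[
fg=\sum_{i=0}^{n-1} p_i g\, z^i+\sum_{j=1}^l p_n q_j\, z^{n-j}
\]
contradicts the minimality of $n$. Hence $V$ is a valuation ring of $K$.
\end{proof}

\section{The infinite tensor power} \label{s:ring}

In this section we show that $\fP(c)$ is $\fS$-prime, and we compare these ideals over a fixed valuation ring or field.

\subsection{Evaluation maps}

For $a \in A$, let $a^{(i)} \in R$ be the copy of $a$ in the $i$th factor. We denote an element of $A^{\otimes m}$ and its image in $R$ by the same letter. Let $s$ be the endomorphism of $R$ given by $a^{(i)} \mapsto a^{(i+1)}$. Since $s(f) \in \fS f$ for all $f$, the map $s$ preserves every $\fS$-ideal. The same notation applies to $R_D$.

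Given a $k$-algebra $D$ and a list $x=(x_1,\ldots,x_n)$ in $X(D)$, define a $k$-algebra map
\[
\ev_x \colon R \to R_D, \qquad
a^{(i)} \mapsto \begin{cases} a(x_i) & \text{if $i \le n$,} \\ a^{(i-n)} & \text{if $i>n$.} \end{cases}
\]
It intertwines the action of $\fS_{>n} \cong \fS$ on $R$ with the action of $\fS$ on $R_D$. Each $\fS$-orbit in $R$ is a finite union of $\fS_{>n}$-orbits, so $\ev_x$ is tame.

\begin{proposition} \label{prop:field}
Let $\fb$ be an $\fS$-ideal of $R_D$ such that $\fp=\ev_x^{\sharp}(\fb)$ is $\fS$-prime. Then there are a homomorphism from $D$ to a field $L$, and an $\fS$-prime $\fq$ of $R_L$ containing the image of $\fb$, such that $\ev_{x_L}^{\sharp}(\fq)=\fp$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:lying}, we may assume that $\fb$ is $\fS$-prime. Non-zero invariants of $R_D/\fb$ are non-zerodivisors, so the image of $D$ in this ring is a domain. Let $L$ be its fraction field and put $\fq=\fb R_L$. Then $R_L/\fq$ is a localization of $R_D/\fb$ at invariant non-zerodivisors. It is thus an $\fS$-domain containing $R_D/\fb$, and the result follows.
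\end{proof}

\subsection{The $\fP$ ideals}

Let $c=(Y;x)$ be a configuration over $K$, and let $\fI_Y$ be the kernel of $R_K \to \cO(Y)^{\otimes \infty}$. For $f \in A^{\otimes m}$, the image of $\ev_x(\sigma f)$ in $\cO(Y)^{\otimes \infty}$ is the restriction of $f$ to an $m$-cell, placed in certain tensor factors. Every $m$-cell arises for some $\sigma$. Since $\cO(Y)$ is a non-zero algebra over a field, placing an element in those factors is injective. Therefore
\begin{equation} \label{eq:P}
\fP(c)=\ev_x^{\sharp}(\fI_Y).
\end{equation}
In particular, the definition in \S \ref{ss:intro-P} does not depend on $m$.

Given a map of $k$-algebras $D \to K$, we can also regard $c$ as a configuration for the $D$-algebra $A_D$. We write $\fP_D(c) \subset R_D$ for the resulting ideal. It is the contraction of $\fP_K(c)$, and it contracts to $\fP(c)$.

\begin{proposition} \label{prop:prime}
The ideal $\fP(c)$ is $\fS$-prime.
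\end{proposition}

\begin{proof}
Clearly $1 \notin \fP(c)$. Let $f,g \notin \fP(c)$. After translating them, we may assume that $\ev_x(f)$ and $\ev_x(g)$ have non-zero images in $\cO(Y)^{\otimes \infty}$. Translating $g$ further by $\fS_{>n}$, we may assume that these images involve disjoint sets of factors. Their product is then a tensor product of non-zero vectors, so $fg \notin \fP(c)$.
\end{proof}

The relation $\le$ of \S \ref{ss:intro-contain} is reflexive and transitive. If $c' \le c$, then every cell of $c'$ lies in a cell of $c$, and so $\fP_K(c) \subset \fP_K(c')$. The \defi{normalization} of $c$, obtained by deleting the marked points on $Y$, is both $\le c$ and $\ge c$.

\subsection{Limits}

The following is the containment theorem with the valuation ring as base ring.

\begin{proposition} \label{prop:limit}
Let $c=(Y;x_1,\ldots,x_n)$ be a configuration over $K$. Let $V$ be a valuation ring of $K$ over $k$, and let $c'=(Y';x')$ be a configuration over an extension $L$ of its residue field. Then $\fP_V(c) \subset \fP_V(c')$ if and only if $c' \le (\lim_V c)_L$.
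\end{proposition}

\begin{proof}
Write $\lim_V c=(Y_0;x_0)$. For $Z$ equal to $Y$ or some $x_j$, let $\ol{Z} \subset X_V$ be the closure, so that $\cO(\ol{Z})$ is the image of $A_V$ in $\cO(Z)$. This is a torsion-free $V$-module, and hence flat. The ring $\cO(\ol{x}_j)$ lies between $V$ and $K$. If it equals $V$, the special fiber of $\ol{x}_j$ is the reduction of $x_j$. Otherwise some element of the maximal ideal of $V$ is invertible in it, and the special fiber is empty.

For a cell $Z=Z_1 \times \cdots \times Z_m$ of $c$, put $\ol{Z}=\ol{Z}_1 \times_V \cdots \times_V \ol{Z}_m$. This is flat over $V$ with generic fiber $Z$. So an element of $A_V^{\otimes m}$ vanishing on $Z$ also vanishes on $\ol{Z}$. If $c' \le (\lim_V c)_L$, then every cell of $c'$ lies in some $\ol{Z}_L$, and so $\fP_V(c) \subset \fP_V(c')$.

Conversely, assume $\fP_V(c) \subset \fP_V(c')$. Let $g \in A_V$ vanish on $Y$. Each $(n+1)$-cell of $c$ has a factor $Y$, so $g^{\otimes (n+1)} \in \fP_V(c)$. Hence $g^{\otimes (n+1)}$ vanishes on $(Y')^{n+1}$, and so $g$ vanishes on $Y'$. This proves $Y' \subset (Y_0)_L$.

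Finally, suppose a point $y \in X(L)$ outside $(Y_0)_L$ occurs $m$ times in $x'$ and fewer than $m$ times in $(x_0)_L$. Then the point $(y,\ldots,y) \in X^m(L)$ lies on $\ol{Z}$ for no $m$-cell $Z$ of $c$. For each such $Z$, choose $f_Z \in A_V^{\otimes m}$ that vanishes on $\ol{Z}$ but not at $(y,\ldots,y)$. The finite product $\prod_Z f_Z$ lies in $\fP_V(c)$. It does not vanish at $(y,\ldots,y)$, which is a cell of $c'$. This is a contradiction.
\end{proof}

\subsection{Rigidity}

For $a_1,\ldots,a_r \in A_K$, put
\[
a_1 \wedge \cdots \wedge a_r=\sum_{\sigma \in \fS_r} \sgn(\sigma)\, a_{\sigma(1)} \otimes \cdots \otimes a_{\sigma(r)}.
\]
In any characteristic, this is non-zero on $Y^r$ exactly when the $a_i$ are linearly independent in $\cO(Y)$. Such elements let us detect a strict inequality of configurations using only functions defined over $k$.

\begin{proposition} \label{prop:rigid}
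Let $c' \le c$ be normalized configurations over the same field $K$. If $\fP(c')=\fP(c)$, then $c'=c$.
\end{proposition}

\begin{proof}
Write $c=(Y;x_1,\ldots,x_n)$ and $c'=(Y';x'_1,\ldots,x'_{n'})$. Choose a subset $\mathcal{B}$ of $A$ that maps to a $K$-basis of $\cO(Y)$.

If $Y' \ne Y$, then some distinct $a_1,\ldots,a_r \in \mathcal{B}$ are dependent in $\cO(Y')$. The element $\omega=a_1 \wedge \cdots \wedge a_r$ of $A^{\otimes r}$ vanishes on $(Y')^r$ but not on $Y^r$. Consider $\omega^{\otimes (n'+1)}$. In any cell of $c'$ of this length, one of the $n'+1$ blocks contains no marked point. So this element lies in $\fP(c')$ but not in $\fP(c)$, a contradiction.

Thus $Y'=Y$, and $x'$ is a sublist of $x$. The ideal of $Y$ is spanned over $K$ by elements $g=a_0-\sum_{i=1}^r t_ia_i$, with $a_0 \in A$, with $t_i \in K$, and with $a_1,\ldots,a_r \in \mathcal{B}$ distinct. Fix $j$. Since $x_j \notin Y$, we can choose such a $g$ with $g(x_j) \ne 0$. Put
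\[
\theta_j=a_0 \wedge a_1 \wedge \cdots \wedge a_r \in A^{\otimes (r+1)}.
\]
Over $K$ this equals $g \wedge a_1 \wedge \cdots \wedge a_r$. So it vanishes on $Y^{r+1}$, and its restriction to $x_j \times Y^r$ is $g(x_j)\, a_1 \wedge \cdots \wedge a_r \ne 0$. It follows that $\theta_1 \otimes \cdots \otimes \theta_n \notin \fP(c)$. If $n'<n$, this element lies in $\fP(c')$, again because some block of each cell has no marked point. Hence $n'=n$.
\end{proof}

\section{Classification of $\fS$-primes} \label{s:class}

We now prove Theorem~\ref{mainthm}.

\subsection{Statement of results}

Given Proposition~\ref{prop:prime}, two statements remain. We prove the first in three steps and then deduce the second.

\begin{theorem} \label{thm:exist}
Every $\fS$-prime $\fp$ of $R$ equals $\fP(c)$ for some normalized configuration $c$.
\end{theorem}

\begin{theorem} \label{thm:unique}
Let $c$ and $c'$ be normalized configurations over $K$ and $K'$ with $\fP(c)=\fP(c')$. Then $K$ and $K'$ embed in a field $L$ over which $c_L=c'_L$.
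\end{theorem}

\subsection{Step 1: terminal models}

Fix an $\fS$-prime $\fp$ of $R$. A \defi{model} of $\fp$ is a triple $(K,x,\fq)$, where $K$ is a field, $x$ is a finite list in $X(K)$, and $\fq$ is an $\fS$-prime of $R_K$ with $\ev_x^{\sharp}(\fq)=\fp$. It is \defi{terminal} if the following holds: for every model $(K',x',\fq')$ and every embedding $K \to K'$ with $\fq R_{K'} \subset \fq'$, we have $\fq R_{K'}=\fq'$.

\begin{lemma}
A terminal model exists.
\end{lemma}

\begin{proof}
Proposition~\ref{prop:field}, with $D=k$ and $x$ empty, gives a model. If no model is terminal, there is an infinite sequence of models with fields $K_1 \subset K_2 \subset \cdots$ and ideals satisfying $\fq_i R_{K_{i+1}} \subsetneq \fq_{i+1}$. These inclusions stay strict over the field $K_{\infty}=\bigcup_i K_i$. This contradicts Theorem~\ref{thm:cohen} for $R_{K_{\infty}}$.
\end{proof}

Fix a terminal model $(K,x,\fq)$. For a $K$-algebra $D$ and a list $y$ in $X(D)$, let $\epsilon_y \colon R_K \to R_D$ be the $K$-linear extension of $\ev_y$. Terminality will be used in the following form.

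\begin{lemma} \label{lem:terminal}
Let $\fb$ be an $\fS$-ideal of $R_D$ that contains $\fq R_D$ and satisfies $\epsilon_y^{\sharp}(\fb)=\fq$. Then there is a $K$-algebra map from $D$ to a field $L$ that carries $\fb$ into $\fq R_L$.
\end{lemma}

\begin{proof}
Let $(x,y)$ be the concatenated list, so that $\ev_{(x,y)}=\epsilon_y \circ \ev_x$. For each $f \in R$, the set $\ev_x(\fS f)$ is $\fS$-stable. Hence
\[
\ev_{(x,y)}^{\sharp}(\fb)=\ev_x^{\sharp}(\epsilon_y^{\sharp}(\fb))=\ev_x^{\sharp}(\fq)=\fp.
\]
Proposition~\ref{prop:field} gives a map $D \to L$ and a model $(L,(x,y)_L,\fq')$ such that $\fq'$ contains the image of $\fb$. In particular $\fq' \supset \fq R_L$, so $\fq'=\fq R_L$ by terminality.
\end{proof}

\subsection{Step 2: two properties of a terminal model}

Put $B=R_K/\fq$, and let $B_m$ be the image of $A_K^{\otimes m}$ in $B$. For $a \in B_m$ and $b \in B_l$, define
\[
a*b=a \cdot s^m(b) \in B_{m+l}.
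\]
This makes the external direct sum $\bigoplus_m B_m$ an associative graded $K$-algebra. For an injection $\iota \colon [m] \to \{1,2,\ldots\}$ and $a \in B_m$, write $a^{\iota}=\sigma a$, where $\sigma \in \fS$ is any extension of $\iota$.

\begin{lemma} \label{lem:domain}
If $a \in B_m$ and $b \in B_l$ are non-zero, then $a*b \ne 0$.
\end{lemma}

\begin{proof}
Suppose $a \ne 0$ and $a*b=0$, and lift $a$ and $b$ to $\tilde{a} \in A_K^{\otimes m}$ and $\tilde{b} \in A_K^{\otimes l}$. Let $D=A_K^{\otimes m}$, and let $y=(y_1,\ldots,y_m)$ be the tautological points of $X(D)$. Then $\epsilon_y \colon R_K \to R_D$ is an isomorphism, and $\epsilon_y \circ s^m$ is the natural map $R_K \to R_D$.

The ideal $\fc=\{f \in R_K \mid \tilde{a}f \in \fq\}$ is stable under $\fS_{>m}$, so $\fb=\epsilon_y(\fc)$ is an $\fS$-ideal of $R_D$. Since $\fc$ contains $s^m(\fq)$ and $s^m(\tilde{b})$, the ideal $\fb$ contains $\fq R_D$ and $\tilde{b}$. Moreover
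\[
\epsilon_y^{\sharp}(\fb)=\{f \in R_K \mid \tilde{a} \cdot \sigma f \in \fq \text{ for all $\sigma \in \fS$}\}=\fq,
\]
because $\fq$ is $\fS$-prime and $\tilde{a} \notin \fq$. By Lemma~\ref{lem:terminal}, we have $\tilde{b} \in \fq R_L$ for some field extension $L/K$. Thus $\tilde{b} \in \fq$, that is, $b=0$.
\end{proof}

\begin{lemma} \label{lem:proportional}
Let $a,b \in B_m$, with $b \ne 0$ and $a*b=b*a$. Then $a \in Kb$.
\end{lemma}

\begin{proof}
Let $\fc$ be the $\fS$-ideal of $B[t]$ generated by $a-tb$, where $t$ is an invariant indeterminate. We claim that $\fc \cap B=0$.

Let $f \in \fc \cap B$. Write $f$ as a finite $B$-linear combination of elements $t^i(a^{\iota}-tb^{\iota})$. Choose $N$ larger than every $i$ that occurs. Choose $M$ so that $f \in B_M$ and every $\iota$ that occurs has image in $[M]$. For $0 \le i \le N$, put
\[
u_i=s^M(\underbrace{a*\cdots*a}_{i}*\underbrace{b*\cdots*b}_{N-i}).
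\]
Let $h \colon \bigoplus_{i=0}^N Bt^i \to B$ be the $B$-linear map with $h(t^i)=u_i$.

The hypothesis implies that $a^{\iota}b^{\iota'}=b^{\iota}a^{\iota'}$ whenever $\iota$ and $\iota'$ have disjoint images. The products $u_i$ and $u_{i+1}$ differ in a single block of $m$ positions, disjoint from $[M]$, where $u_i$ has $b$ and $u_{i+1}$ has $a$. Therefore
\[
h\big(t^i(a^{\iota}-tb^{\iota})\big)=a^{\iota}u_i-b^{\iota}u_{i+1}=0
\]
for each term that occurs. So $f*b*\cdots*b=fu_0=h(f)=0$, and $f=0$ by Lemma~\ref{lem:domain}. This proves the claim.

Now apply Lemma~\ref{lem:terminal} with $D=K[t]$, with $y$ empty, and with $\fb$ the inverse image of $\fc$ in $R_D$. We obtain a field extension $L/K$ and $t_0 \in L$ such that $a=t_0b$ in $L \otimes_K B$. Hence $a$ and $b$ are linearly dependent over $K$.
\end{proof}

\subsection{Step 3: the product structure} \label{ss:step3}

These two properties leave no room for relations between different factors.

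\begin{lemma} \label{lem:product}
For all $m$ and $l$, the map $B_m \otimes_K B_l \to B_{m+l}$ induced by $*$ is bijective.
\end{lemma}

\begin{proof}
Surjectivity is clear. Let $b_1,\ldots,b_r \in B_l$ be linearly independent. We show by induction on $r$, for all $m$ at once, that a relation $\sum_{i=1}^r a_i*b_i=0$ with $a_i \in B_m$ forces every $a_i$ to vanish. The case $r=0$ is trivial.

Suppose some $a_i$ is non-zero, say $a_r$. Multiplying the relation by $a_r$ gives $\sum_i a_r*a_i*b_i=0$. Interchanging the first two blocks of $m$ positions gives $\sum_i a_i*a_r*b_i=0$. On subtracting, the last term cancels:
\[
\sum_{i=1}^{r-1} (a_r*a_i-a_i*a_r)*b_i=0.
\]
By induction, $a_r*a_i=a_i*a_r$ for all $i$. Lemma~\ref{lem:proportional} then gives $a_i=t_ia_r$ with $t_i \in K$ and $t_r=1$. The original relation becomes $a_r*(\sum_i t_ib_i)=0$, contradicting Lemma~\ref{lem:domain}.
\end{proof}

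\begin{proof}[Proof of Theorem~\ref{thm:exist}]
The ring $B_1$ is a non-zero quotient of $A_K$, so $B_1=\cO(Y)$ for a non-empty closed subscheme $Y$ of $X_K$. By Lemma~\ref{lem:product}, the natural map $\cO(Y)^{\otimes m} \to B_m$ is an isomorphism for each $m$. Thus $\fq=\fI_Y$, and $\fp=\ev_x^{\sharp}(\fI_Y)=\fP(Y;x)$ by \eqref{eq:P}. Now pass to the normalization.
\end{proof}

Since the base ring was arbitrary, we obtain a lifting statement.

\begin{corollary} \label{cor:lift}
Let $D$ be a $k$-algebra, and let $\fb$ be an $\fS$-ideal of $R_D$ whose contraction $\fp$ to $R$ is $\fS$-prime. Then there are a map from $D$ to a field $L$, and a normalized configuration $c$ over $L$, with $\fb \subset \fP_D(c)$ and $\fP(c)=\fp$.
\end{corollary}

\begin{proof}
Lemma~\ref{lem:lying} gives an $\fS$-prime of $R_D$ that contains $\fb$ and contracts to $\fp$. Apply Theorem~\ref{thm:exist} to it, with $D$ as base ring.
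\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
Let $\fp=\fP(c)=\fP(c')$. Apply Lemma~\ref{lem:amalg} to
\[
B=R/\fp, \qquad C_1=R_K/\fP_K(c), \qquad C_2=R_{K'}/\fP_{K'}(c').
\]
We have $C_1 \otimes_B C_2=R_D/\fb$, where $D=K \otimes_k K'$ and $\fb$ is generated by $\fP_K(c)$ and $\fP_{K'}(c')$. The lemma says that $\fb$ contracts to $\fp$. By Corollary~\ref{cor:lift}, there are a map $D \to L$ and a normalized configuration $c''$ over $L$ with $\fb \subset \fP_D(c'')$ and $\fP(c'')=\fp$.

In particular, $\fP_K(c) \subset \fP_K(c'')$. Proposition~\ref{prop:limit} with $V=K$ gives $c'' \le c_L$, and then Proposition~\ref{prop:rigid} gives $c''=c_L$. In the same way $c''=c'_L$.
\end{proof}

\subsection{Radical $\fS$-primes}

The reduced case can now be read off.

\begin{corollary} \label{cor:radical}
Let $c=(Y;x)$ be a normalized configuration over an algebraically closed field $K$. Then $\rad(\fP(c))=\fP(Y_{\mathrm{red}};x)$. The ideal $\fP(c)$ is radical if and only if $Y$ is reduced, and in that case it is the ideal of the $\fS$-orbit of a single point of $\Spec(R)$.
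\end{corollary}

\begin{proof}
The cells of $(Y_{\mathrm{red}};x)$ are the reductions of the cells of $c$, and there are finitely many $m$-cells for each $m$. This gives the first statement, and the second follows from Proposition~\ref{prop:rigid}. If $Y$ is reduced, choose a countable dense subset of $Y(K)$, and a sequence $y_1,y_2,\ldots$ listing each of its elements infinitely often. A function vanishes on all cells of $c$ exactly when it vanishes on the orbit of $(x_1,\ldots,x_n,y_1,y_2,\ldots)$.
\end{proof}

Thus every irreducible closed subset of the orbit space $\Spec(R)/\fS$ has a generic point. For noetherian $k$, the Kolmogorov quotient of this space is therefore noetherian and sober, and hence spectral. This was conjectured for $X=\bA^d$ in the arXiv version of \cite{KR}.

\section{Containments} \label{s:contain}

In this section we prove Theorem~\ref{mainthm2} and compare it with the known criterion on the line.

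\subsection{Proof of Theorem~\ref{mainthm2}}

Suppose $V$ and $L$ are as in the theorem. Proposition~\ref{prop:limit} gives $\fP_V(c) \subset \fP_V(c'_L)$, and contracting to $R$ gives $\fP(c) \subset \fP(c')$.

Conversely, suppose $\fP(c) \subset \fP(c')$. We may assume that $c'$ is normalized. Apply Lemma~\ref{lem:chevalley} to
\[
C=R_K/\fP_K(c), \qquad B=R/\fP(c), \qquad \fq=\fP(c')/\fP(c).
\]
We get a valuation ring $V$ of $K$, containing the image of $k$, with $\fq B[V] \cap B=\fq$. Since $B[V]=R_V/\fP_V(c)$, this says that the $\fS$-ideal $\fP_V(c)+\fP(c')R_V$ of $R_V$ contracts to $\fP(c')$. Corollary~\ref{cor:lift} now gives a map $V \to L$ and a normalized configuration $c''$ over $L$ such that
\[
\fP_V(c) \subset \fP_V(c''), \qquad \fP(c'')=\fP(c').
\]

Replace $V$ by its localization at the kernel of $V \to L$. This is again a valuation ring of $K$. The inclusion above persists, because both ideals are replaced by their localizations. Now $L$ is an extension of the residue field of $V$, and Proposition~\ref{prop:limit} gives $c'' \le (\lim_V c)_L$. By Theorem~\ref{thm:unique}, after enlarging $L$ there is an embedding $K' \to L$ with $c''=c'_L$. This completes the proof. \qed

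\subsection{The affine line} \label{ss:line}

Let $X=\bA^1$ and let $Y$ be cut out by $\prod_{\alpha} (\xi-t_{\alpha})^{e_{\alpha}}$, as in Example~\ref{ex:line}. By Gauss's lemma, the closure of $Y$ in $\bA^1_V$ is cut out by
\[
\prod_{t_{\alpha} \in V} (\xi-t_{\alpha})^{e_{\alpha}} \prod_{t_{\alpha} \notin V} (1-t_{\alpha}^{-1}\xi)^{e_{\alpha}}.
\]
Hence $Y_0$ is cut out by $\prod_{t_{\alpha} \in V} (\xi-\ol{t}_{\alpha})^{e_{\alpha}}$. Points that go to infinity disappear, and the weights of colliding points of $Y$ add. Marked points have no effect on $Y_0$, so they contribute multiplicity but no weight. These are the rules found in \cite[\S 6]{NS2}.

\section{The equivariant spectrum} \label{s:spec}

In this section $k$ is noetherian. We describe $\Spec_{\fS}(R)$ in terms of projective schemes over $k$.

\subsection{The parameter space}

Fix a closed embedding $X \subset \bA^d_k$, and regard $\bA^d_k$ as an open subscheme of $\bP^d_k$. Put
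\[
\cH_n=\Hilb(\bP^d_k) \times (\bP^d_k)^n.
\]
This is a disjoint union of projective $k$-schemes, indexed by Hilbert polynomials. For a field-valued point $w=(W;z_1,\ldots,z_n)$, let $w^{\circ}$ be the pair formed by $W \cap \bA^d$ and the list of those $z_j$ that lie in $\bA^d$.

Let $\cC_n$ be the set of points of the scheme $\cH_n$ at which $w^{\circ}$ is a normalized configuration on $X$ with $n$ marked points, and $W$ is the scheme-theoretic closure of $W \cap \bA^d$. These conditions are insensitive to field extension. A normalized configuration $c=(Y;x_1,\ldots,x_n)$ over $K$, with its marked points ordered, gives a $K$-point of $\cH_n$ by taking the closure of $Y$ in $\bP^d_K$. Let $[c] \in \cC_n$ be the underlying point, and let $Z_c$ be its closure in $\cH_n$, with the reduced structure.

\begin{theorem} \label{thm:spec}
We have the following.
\begin{enumerate}
\item The rule $[c] \mapsto \fP(c)$ defines a bijection $\coprod_{n \ge 0} \cC_n/\fS_n \to \Spec_{\fS}(R)$.
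\item Let $c'$ be a configuration over $K'$. Then $\fP(c')$ lies in the closure of $\fP(c)$ if and only if $c'_L \le w^{\circ}$ for some field extension $L/K'$ and some $w \in Z_c(L)$.
\item The closed subsets of $\Spec_{\fS}(R)$ are the finite unions of closures of points.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Two field-valued points of a scheme have the same underlying point exactly when they agree over a common extension. So this restates Theorem~\ref{mainthm}.

(b) The closure of $\fP(c)$ consists of the $\fS$-primes containing it. Let $V$ be a valuation ring of $K$ over $k$. By properness, the $K$-point defined by $c$ extends uniquely to a $V$-point $(\cW;z)$ of $Z_c$; let $w_V$ be its special point. The scheme $\cW \cap \bA^d_V$ is flat over $V$ with generic fiber $Y$, so it is the closure of $Y$. Also, the special point of $z_j$ lies in $\bA^d$ exactly when $x_j \in X(V)$. Hence $w_V^{\circ}=\lim_V c$.

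Every point of $Z_c$ underlies some $w_V$, since its local ring is a subring of $K$ and so is dominated by a valuation ring of $K$. Thus the field-valued points of $Z_c$ are, up to field extension, exactly the points $w_V$. The claim now follows from Theorem~\ref{mainthm2}.

(c) By Theorem~\ref{thm:cohen}, the space is noetherian. Its irreducible closed subsets are the closures of $\fS$-primes.
\end{proof}

\subsection{Families}

The next lemma gives a Nullstellensatz, and is used again in \S \ref{s:alg}.

\begin{lemma} \label{lem:family}
Let $D$ be a $k$-algebra that is a domain. Let $\cY \subset X_D$ be a closed subscheme such that $\cO(\cY)$ is a non-zero free $D$-module, and let $x$ be a list in $X(D)$. Write $c$ for the fiber of $(\cY;x)$ over $\Frac(D)$, and $c_{\tau}$ for its fiber at a map $\tau$ from $D$ to a field. Then $\fP(c) \subset \fP(c_{\tau})$. Moreover, if $f \notin \fP(c)$, there is a non-zero $h \in D$ such that $f \notin \fP(c_{\tau})$ whenever $\tau(h) \ne 0$.
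\end{lemma}

\begin{proof}
Form the cells of $(\cY;x)$ over $D$. Their coordinate rings are free $D$-modules, so the restrictions of $f$ to them have coordinates in $D$. We have $f \in \fP(c)$ exactly when all these coordinates vanish, and $f \in \fP(c_{\tau})$ exactly when $\tau$ kills them all.
\end{proof}

\begin{corollary}
Let $k$ be an algebraically closed field and $\fa$ an $\fS$-ideal of $R$. Then $\rad_{\fS}(\fa)$ is the intersection of those $\fP(c)$ that contain $\fa$ and have $c$ defined over $k$.
\end{corollary}

\begin{proof}
If $f \notin \rad_{\fS}(\fa)$, then Theorem~\ref{mainthm} gives a configuration $c$ with $\fa \subset \fP(c)$ and $f \notin \fP(c)$. By generic freeness, $c$ comes from a family as in Lemma~\ref{lem:family}, with $D$ finitely generated over $k$. Choose $\tau \colon D \to k$ with $\tau(h) \ne 0$. Then $\fP(c_{\tau})$ contains $\fa$ but not $f$.
\end{proof}

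\subsection{An example}

Let $k$ be a field, let $\dim X \ge 1$, and let $r \ge 1$. Write $\fP(Y)$ for the $\fS$-prime with body $Y$ and no marked points. Let $\fd_r$ be the $\fS$-ideal generated by the elements $a_0 \wedge \cdots \wedge a_r$ with $a_i \in A$.

\begin{proposition} \label{prop:hilb}
For points $Y$ and $Y'$ of $\Hilb^r(X)$, we have $\fP(Y) \subset \fP(Y')$ if and only if $Y'$ is a specialization of $Y$. The minimal $\fS$-primes over $\fd_r$ are the $\fP(Y)$ with $Y$ the generic point of an irreducible component of $\Hilb^r(X)$.
\end{proposition}

\begin{proof}
An inclusion between schemes of length $r$ is an equality, so the first statement follows from Theorem~\ref{thm:spec}(b). Clearly $\fd_r \subset \fP(Y)$ when $Y$ has length $r$. It therefore suffices to show that each $\fS$-prime containing $\fd_r$ contains such a $\fP(Y)$.

Let $c=(Y';x)$ be normalized, over an algebraically closed field $K$, with $\fd_r \subset \fP(c)$. Let $x_1,\ldots,x_l$ be its distinct marked points, and put $Y''=Y' \sqcup \{x_1,\ldots,x_l\}$. Suppose $\dim_K \cO(Y'')>r$, and put $q=\min(l,r+1)$. Choose $r+1$ elements of $A_K$ as follows. The first $q$ restrict on $Y''$ to the indicator functions of $x_1,\ldots,x_q$. The others vanish at all $x_j$ and are linearly independent on $Y'$. Their wedge is non-zero on the cell $x_1 \times \cdots \times x_q \times (Y')^{r+1-q}$. By multilinearity it lies in $\fd_rR_K \subset \fP_K(c)$, a contradiction.

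So $Y''$ has length at most $r$. Since $X(K)$ is infinite, $Y''$ lies in a subscheme $Y$ of length $r$. Then $c \le (Y;\emptyset)$, and so $\fP(Y) \subset \fP(c)$.
\end{proof}

For example, take $k=\bC$ and $X=\bA^d$. Then $\rad_{\fS}(\fd_r)$ is $\fS$-prime for all $r$ when $d \le 2$, because $\Hilb^r(\bA^d)$ is irreducible \cite{Fo}. For $d \ge 4$, the ideal $\rad_{\fS}(\fd_8)$ is not $\fS$-prime, because $\Hilb^8(\bA^d)$ is reducible \cite{CEVV}.

\section{Computing radicals} \label{s:alg}

In this section we prove Theorem~\ref{mainthm3}, and we keep its notation. Put $N=\binom{d+\delta}{d}-1$, so that $E$ is free of rank $N+1$. Other algebras $A$ are handled by adding their defining equations to $F$.

\subsection{The bound}

Let $K$ be a field. We regard the elements of $F$ as $m$-linear forms on $E_K^*$. For a closed subscheme $Z$ of $X_K$, let $U_Z \subset E_K^*$ be the annihilator of the polynomials in $E_K$ that vanish on $Z$. For a $K$-point $z$, this is the line spanned by the evaluation functional $e(z)$. An element of $E^{\otimes m}$ vanishes on $Z_1 \times \cdots \times Z_m$ exactly when it vanishes on $U_{Z_1} \times \cdots \times U_{Z_m}$.

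For a subspace $U \subset E_K^*$, let $Y_U$ be the subscheme cut out by $U^{\perp} \subset E_K$. Then $Z \subset Y_U$ if and only if $U_Z \subset U$. In particular, $U_{Y_U} \subset U$.

Call $(U;x_1,\ldots,x_n)$ a \defi{solution} if $f(u_1,\ldots,u_m)=0$ for all $f \in F$ whenever each $u_i$ either lies in $U$ or equals some $e(x_j)$, with no index $j$ used twice. The remarks above give two facts:
\begin{itemize}
\item If $\fa \subset \fP(Y;x)$, then $(U_Y;x)$ is a solution and $(Y;x) \le (Y_{U_Y};x)$.
\item If $(U;x)$ is a solution and $Y_U \ne \emptyset$, then $\fa \subset \fP(Y_U;x)$.
\end{itemize}

We will use Edmonds' base packing theorem \cite{Ed}: a finite family $J$ of vectors contains $m$ disjoint bases of its span if and only if $|J \setminus T| \ge m(\rk J-\rk T)$ for every $T \subset J$.

\begin{lemma} \label{lem:bound}
Every $\fS$-prime containing $\fa$ contains $\fP(Y_U;x_1,\ldots,x_n)$ for some solution with $Y_U \ne \emptyset$ and $n<mN$.
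\end{lemma}

\begin{proof}
Write the prime as $\fP(c)$, with $c$ defined over $K$. Among the solutions $(U;x)$ over $K$ with $c \le (Y_U;x)$, choose one with $\dim U$ maximal. Delete the marked points that lie on $Y_U$. The remaining vectors $e(x_1),\ldots,e(x_n)$ are non-zero in $E_K^*/U$. This space has dimension at most $N$, since $Y_U \ne \emptyset$ forces $U \ne 0$. Ranks below are computed in it.

Suppose $n \ge mN$. Then there is a minimal non-empty subset $J$ of $[n]$ with $|J| \ge m \rk J$. Every proper subset $T$ of $J$ has $|T| \le m \rk T$, so Edmonds' condition holds. Hence $J$ contains disjoint bases $J_1,\ldots,J_m$ of its span $U'/U$, and $U' \supsetneq U$.

We claim that $(U';(x_j)_{j \notin J})$ is a solution. Indeed, a vector of $U'$ in the $i$th argument of $f$ can be expanded in terms of $U$ and the $e(x_j)$ with $j \in J_i$. The sets $J_i$ are disjoint, so no index is used twice in any resulting term, and every term vanishes. Moreover $(Y_U;x) \le (Y_{U'};(x_j)_{j \notin J})$, because $x_j \in Y_{U'}$ for $j \in J$. This contradicts the maximality of $\dim U$.
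\end{proof}

Since the prime $\fP(Y_U;x)$ in the lemma contains $\fa$, Theorem~\ref{mainthm3}(a) follows.

\subsection{The algorithm}

Now let $k$ be one of the fields in Theorem~\ref{mainthm3}(b). We use the standard algorithms for Gr\"obner bases, elimination, and irreducible components. Configurations are given by equations over finitely generated extensions of $k$.

\begin{lemma} \label{lem:decide}
Given configurations $c$ and $c'$, one can decide whether $\fP(c) \subset \fP(c')$.
\end{lemma}

\begin{proof}
Normalize $c$, and compute the Hilbert polynomial $P$ of the projective closure of its body. Let $r$ be the Gotzmann number of $P$, which is computed from $P$. By \cite{Go}, each subscheme $W$ with Hilbert polynomial $P$ is cut out by the forms of degree $r$ vanishing on it, and this space of forms gives a closed embedding of $\Hilb^P(\bP^d)$ in a Grassmannian. So equations for $Z_c$ can be found by elimination.

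Write $c'=(Y';x')$, defined over $K'$. A point $w=(W;z)$ satisfies $c' \le w^{\circ}$ exactly when $Y' \subset W$ and there is an injection $\iota$ from a subset of the indices of $x'$ to the indices of $z$ with the following property: $x'_j=z_{\iota(j)}$ when $\iota(j)$ is defined, and $x'_j \in W$ otherwise. For each of the finitely many $\iota$, these are explicit closed conditions on $(Z_c)_{K'}$. By Theorem~\ref{thm:spec}(b), it suffices to test whether one of these closed sets is non-empty.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm3}(b)]
Take $n<mN$, and a standard affine chart $G$ of a Grassmannian of subspaces $U \subset E^*$. There are finitely many choices. On $G$, both $U$ and $U^{\perp}$ have bases with polynomial entries. So the solutions form a closed subset of $G \times X^n$ with explicit equations. We apply the following procedure, in the style of comprehensive Gr\"obner bases \cite{We}, to each irreducible component $T=\Spec(D)$ of this set, with $D$ a domain.

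Let $\cY \subset X_D$ be cut out by $U^{\perp}$. Compute the reduced Gr\"obner basis $\cG$ of its ideal over $\Frac(D)$, and express the elements of $\cG$ in terms of the given generators. Let $h \in D$ be a non-zero common denominator for these expressions. If $\cG \ne \{1\}$, record the configuration $(\cY;x)$ over $\Frac(D)$. Then repeat the procedure on each irreducible component of $V(h) \subset T$. Dimensions drop, so the procedure stops.

Over $D[1/h]$, the elements of $\cG$ are monic and lie in the ideal of $\cY$, so the standard monomials span $\cO(\cY)[1/h]$. They are linearly independent, since they are so over $\Frac(D)$. Thus $\cO(\cY)[1/h]$ is free, and it is zero exactly when $\cG=\{1\}$.

Each recorded configuration comes from a solution, so its prime contains $\fa$. Conversely, each solution with $n<mN$ and $Y_U \ne \emptyset$ is a field-valued point of one of the sets $\Spec(D[1/h])$ at which a configuration was recorded. By Lemmas~\ref{lem:bound} and~\ref{lem:family}, every $\fS$-prime over $\fa$ therefore contains a recorded prime. So the minimal $\fS$-primes over $\fa$ are the minimal members of a finite list, and we select them using Lemma~\ref{lem:decide}.
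\end{proof}

The intersection of the primes returned is $\rad_{\fS}(\fa)$. When $d=1$, factoring the equation of the body over a finite extension converts the output into the parameters $(\lambda,e;Z)$, as in Example~\ref{ex:line}. This is the form requested in \cite{NS2}.

\subsection{Generators}

Finally, the algorithm can be run in the other direction.

\begin{corollary} \label{cor:gen}
Given a configuration $c$, one can compute finitely many elements of $R$ that generate an $\fS$-ideal with $\fS$-radical $\fP(c)$.
\end{corollary}

\begin{proof}
Membership in $\fP(c)$ is tested on finitely many cells, so we can enumerate the elements of $\fP(c)$. Let $\fa_i$ be the $\fS$-ideal generated by the first $i$ of them. We have $\rad_{\fS}(\fa_i)=\fP(c)$ exactly when every minimal $\fS$-prime over $\fa_i$ contains $\fP(c)$. This is decidable by Theorem~\ref{mainthm3}(b) and Lemma~\ref{lem:decide}, and it holds for some $i$ by Theorem~\ref{thm:cohen}.
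\end{proof}

\end{document}
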